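\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[a4paper,vmargin=35mm,hmargin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Convention}[Theorem]{Convention}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\wcl}[1]{\langle #1\rangle_{\mathrm{w.cl}}}
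\newcommand{\cl}[1]{\langle #1\rangle_{\mathrm{cl}}}
\newcommand{\qcl}[1]{\langle #1\rangle_{\mathrm{q.cl}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\ASpec}{ASpec}
\DeclareMathOperator{\AMin}{AMin}
\DeclareMathOperator{\ASupp}{ASupp}
\DeclareMathOperator{\MSpec}{MSpec}
\DeclareMathOperator{\MMin}{MMin}

\title[Integrality of Grothendieck categories]{Integrality of Grothendieck categories without noetherian generators or exact products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kanda proved that the atomic and molecular notions of reducedness, irreducibility, and integrality agree for a Grothendieck category with a noetherian generator and exact direct products. We replace the noetherian generator by an arbitrary generating set of objects with Krull dimension, which covers all locally noetherian categories with exact products. For reducedness and integrality, we identify the finiteness condition that is necessary and sufficient. We then show that exactness of products cannot be omitted: all three equivalences fail in a hereditary category with a noetherian generator. They are restored, for every category with a noetherian generator, when molecules are defined by subfunctors of the identity.
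\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Grothendieck category $\cG$ has a one-sided and a two-sided spectrum. The \emph{atom spectrum} is built from monoform objects, and for a right noetherian ring it classifies the indecomposable injective modules. The \emph{molecule spectrum} is built from prime objects and closed subcategories, and for a ring it is the set of prime two-sided ideals. Kanda \cite{Kan22} used each of them to define reducedness, irreducibility, and integrality of $\cG$. His main theorem \cite[Theorem~1.1]{Kan22} says that the two sets of definitions agree if $\cG$ has a noetherian generator and exact direct products. He proved the same for quasi-coherent sheaves on locally noetherian schemes, and suggested that further generalizations may require a different molecule spectrum \cite[Remark~1.4]{Kan22}.

This paper determines what the two hypotheses are needed for. We say that $\cG$ \emph{locally has Krull dimension} if it has a generating set of objects with Krull dimension. Every locally noetherian category has this property.

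\begin{Theorem}[Theorem~\ref{Main}]\label{IntroMain}
Suppose that $\cG$ has exact direct products and locally has Krull dimension. Then each of the three atomic properties of $\cG$ (reducedness, irreducibility, integrality) is equivalent to its molecular counterpart.
\end{Theorem}

The theorem applies, for instance, to graded modules over a group-graded right noetherian ring, to modules over a right noetherian preadditive category, and to modules over a ring with right Krull dimension. The six properties are stated in Definition~\ref{Properties}, and they are those of \cite{Kan22} when there is a noetherian generator. One of them needs care. Molecular irreducibility will mean that a single molecule generates $\cG$ as a localizing subcategory. The weaker requirement that there be a smallest molecule would make the theorem false (Example~\ref{Graded}), although it is equivalent whenever every nonzero object has a prime subobject. For locally noetherian categories with exact products, we also extend the correspondence between minimal atoms and minimal molecules (Theorem~\ref{Correspondence}).

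For two of the three properties, the chain condition can be reduced to an exact criterion.

\begin{Theorem}[Theorems~\ref{Reduced} and~\ref{Integral}]\label{IntroSharp}
Suppose that $\cG$ has exact direct products and that every nonzero object has a monoform subobject. Then $\cG$ is atomically reduced (resp.\ integral) if and only if it is molecularly reduced (resp.\ integral) and has a generating set of objects of finite uniform dimension.
\end{Theorem}

In the presence of a noetherian generator, each atomic property implies the molecular one without any assumption on products \cite[Proposition~7.4]{Kan22}. It is natural to hope for the converse. All three converses are false.

\begin{Theorem}[Theorem~\ref{Counterexample}]\label{IntroCounter}
There is a hereditary Grothendieck category with a noetherian generator that is molecularly integral, but neither atomically reduced nor atomically irreducible.
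\end{Theorem}

So the molecule spectrum does have to be changed if products are not exact. We do this by allowing every subfunctor of the identity to act as a two-sided ideal. The subcategories on which such ideals vanish will be called \emph{quasi-closed}. Using them in place of closed subcategories gives the \emph{quasi-molecular} properties.

\begin{Theorem}[Theorems~\ref{Main} and~\ref{Quasi}, Proposition~\ref{QuasiClosed}]\label{IntroQuasi}
Each atomic property is equivalent to its quasi-molecular counterpart in each of the following cases:
\begin{enumerate}
\item $\cG$ has a noetherian generator.
\item $\cG$ has exact direct products and locally has Krull dimension.
\item $\cG=\QCoh X$ for a noetherian scheme $X$.
\end{enumerate}
In the last two cases, the quasi-molecular properties are the molecular ones.
\end{Theorem}

Among locally noetherian categories, either one of the two hypotheses of \cite[Theorem~1.1]{Kan22} is therefore enough for the quasi-molecular statement. They cannot both be dropped (Example~\ref{Weyl}).

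The proof in \cite{Kan22} rests on the result of \cite{Kan19} that there are finitely many minimal atoms and that they have compressible representatives. Both assertions fail for graded modules over $k[x]$; see \cite[Examples~3.13 and~4.11]{Kan22}. We cannot pass to module categories either. Exact products do not force the existence of finitely generated projective generators \cite{Kan26}, and the existence of any projective generator in the locally noetherian case is posed as open in \cite[Problem~1.3]{Kan26}. We work instead with projective effacements, which exist by a theorem of Roos \cite{Roo06} and were applied to closed subcategories by Rogalski \cite{Rog17}. They allow us to adapt the argument with monoform right ideals by which Gordon and Robson \cite{GR73} showed that semiprime rings with Krull dimension are Goldie. A version of that result for a module $M$ projective in $\sigma[M]$ is in \cite{CMRZ16}. Pappacena \cite{Pap02} had earlier treated irreducibility for right noetherian rings.

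The mechanism behind Theorem~\ref{IntroCounter} is that the image of a closed subcategory in a quotient category need not be closed. This was observed by Rogalski \cite{Rog24}, who also described closed subcategories by ideals in a set of compact projective generators, and asked for a useful class between weakly closed and closed subcategories. For a category with a noetherian generator, Albu, Krause, and Teply \cite{AKT01} describe the minimal atoms by prime ideals of the endomorphism ring of the generator; see \cite[Theorem~7.17]{Kan22}. Theorem~\ref{Quasi}(1) is an intrinsic counterpart of their result.

\begin{Remark}
We do not give an analogue of the exact criterion of Theorem~\ref{IntroSharp} for irreducibility. Also, Theorem~\ref{Correspondence} is proved only for locally noetherian categories, not in the full generality of Theorem~\ref{IntroMain}.
\end{Remark}

\section{Preliminaries}

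\begin{Convention}
Throughout, $\cG$ is a Grothendieck category, and we follow the set-theoretic conventions of \cite{Kan22}. Subcategories are full, and modules are right modules. A morphism is \emph{injective on} a subobject $L$ if its restriction to $L$ is a monomorphism. An object is \emph{cogenerated} by $B$ if it embeds in a direct product of copies of $B$.
\end{Convention}

\subsection{Closed subcategories and molecules}

A subcategory is \emph{weakly closed} if it is stable under subobjects, quotients, and direct sums, and \emph{closed} if it is also stable under direct products. The weakly closed and the closed subcategory generated by $\cY$ are written $\wcl{\cY}$ and $\cl{\cY}$. The former consists of the subquotients of direct sums of objects of $\cY$. We write $\cY_1*\cY_2$ for the class of objects $M$ having a subobject $L\in\cY_1$ with $M/L\in\cY_2$.

We call a weakly closed subcategory $\cW$ \emph{dense} if every nonzero object has a nonzero subobject in $\cW$. Equivalently, $\cW$ generates $\cG$ as a localizing subcategory. If $\cW*\cW=\cG$, then $\cW$ is dense.

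A closed subcategory $\cP\neq0$ is \emph{prime} if, for closed subcategories $\cC_1$ and $\cC_2$, the inclusion $\cP\subset\cC_1*\cC_2$ implies $\cP\subset\cC_1$ or $\cP\subset\cC_2$. We call $\cG$ \emph{prime} if it is a prime closed subcategory of itself, and \emph{semiprime} if $\cG$ is the only closed subcategory $\cC$ with $\cC*\cC=\cG$.

A nonzero object $H$ is \emph{prime} if $H\in\cl{L}$ for all nonzero $L\subset H$. It is \emph{strongly prime} if $H\in\wcl{L}$ for all such $L$, and \emph{compressible} if it embeds in all such $L$. Each of these conditions implies the one before it. If $H$ is prime, then $\cl{H}$ is prime \cite[Proposition~4.2(3)]{Kan22}. A \emph{molecule} $\rho=\widetilde H$ is a class of prime objects $H$ with the same $\cl{H}$, which is then written $\cl{\rho}$. The molecules form the set $\MSpec\cG$, ordered by reverse inclusion of the $\cl{\rho}$. Its set of minimal elements is $\MMin\cG$.

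A closed subcategory $\cC$ is a Grothendieck category whose subobjects, quotients, sums, and products are computed in $\cG$. It is generated by those quotients of generators of $\cG$ that lie in $\cC$. Its closed subcategories are the closed subcategories of $\cG$ contained in it, so an object of $\cC$ is prime in $\cC$ if and only if it is prime in $\cG$.

\subsection{Atom spectrum}

A nonzero object $H$ is \emph{monoform} if no quotient $H/L$ with $L\neq0$ has a nonzero subobject that embeds in $H$. Two monoform objects represent the same \emph{atom} if they have isomorphic nonzero subobjects. The atom of $H$ is $\overline H$, and the set of atoms is $\ASpec\cG$. The \emph{atom support} $\ASupp M$ consists of the atoms of the monoform subquotients of $M$, and $\ASupp\cY:=\bigcup_{M\in\cY}\ASupp M$.

We use the following facts, which hold in every Grothendieck category \cite[Section~2.1]{Kan22}. A nonzero subobject of a monoform object is monoform and essential. The atom support of an extension or of a direct sum is the union of the atom supports of its terms. There is a partial order on $\ASpec\cG$ given by
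\[
\overline H\leq\beta\iff\beta\in\ASupp L\ \text{ for all nonzero }L\subset H,
\]
and atom supports are upward-closed. We write $V(\alpha):=\{\beta\mid\alpha\leq\beta\}$, and $\AMin\cG$ for the set of minimal atoms. We say that $\cG$ has \emph{enough monoform objects} if every nonzero object has a monoform subobject.

\begin{Lemma}\label{Monoform}
Let $H$ be monoform, let $\alpha=\overline H$, and let $\cW$ be weakly closed.
\begin{enumerate}
\item If $0\neq L\subset H$, then $\alpha\notin\ASupp(H/L)$. Hence every nonzero morphism from $H$ to a monoform object representing $\alpha$ is a monomorphism.
\item $\alpha\in\ASupp\cW$ if and only if $H$ has a nonzero subobject in $\cW$. Hence, if $\cG$ has enough monoform objects, $\cW$ is dense if and only if $\ASupp\cW=\ASpec\cG$.
\item If $H$ is strongly prime, then $\ASupp H=V(\alpha)$, and $\alpha\in\ASupp\cW$ implies $H\in\cW$.
\end{enumerate}
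\end{Lemma}

\begin{proof}
A subquotient of $H/L$ is a subobject of $H/L'$ for some $L'\supset L$, so it shares no nonzero subobject with $H$. This gives (1). The set $\ASupp\cW$ consists of the atoms of the monoform objects in $\cW$, which gives (2). In (3), we have $\ASupp L=\ASupp H$ for all nonzero $L\subset H$, and the second assertion follows from (2).
\end{proof}

\subsection{Uniform dimension and Krull dimension}

An object has \emph{finite uniform dimension} if it contains no infinite direct sum of nonzero subobjects. Subobjects of finite direct sums of monoform objects have this property.

An object \emph{has Krull dimension} if its lattice of subobjects has a deviation; noetherian objects do. We need three standard facts about such an object $M$. Their proofs for modules \cite[Section~6.2]{MR01} use only the lattice of subobjects and remain valid in $\cG$; see also \cite{NVO87}.
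\begin{itemize}
\item For $L\subset M$, both $L$ and $M/L$ have Krull dimension, and the larger of their dimensions is that of $M$.
\item $M$ has finite uniform dimension.
\item If $M\neq0$, then $M$ has a \emph{critical} subobject, that is, a nonzero subobject whose proper quotients have smaller Krull dimension than itself.
\end{itemize}
The nonzero subobjects of a critical object all have the same dimension, so critical objects are monoform. A critical object of the least possible dimension is simple. Therefore, if $\cG\neq0$ locally has Krull dimension, then it has enough monoform objects and at least one simple object. Its closed subcategories locally have Krull dimension as well.

\begin{Lemma}\label{FiniteEmbedding}
Suppose that $\cG$ has enough monoform objects. Let $N$ have finite uniform dimension, and let $\cY$ be a class of objects. Assume that every monoform subobject of $N$ has a nonzero subobject on which some morphism $N\to Y$ with $Y\in\cY$ is injective. Then $N$ embeds in a finite direct sum of objects of $\cY$.
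\end{Lemma}

\begin{proof}
Put $N_0:=N$. If $N_{i-1}\neq0$, choose a nonzero $L_i\subset N_{i-1}$ and a morphism $f_i\colon N\to Y_i\in\cY$ that is injective on $L_i$, and put $N_i:=N_{i-1}\cap\Ker f_i$. Then $L_i\oplus N_i\subset N_{i-1}$, so the sum of the $L_i$ is direct. Hence $N_n=0$ for some $n$, and $(f_1,\dots,f_n)$ is a monomorphism.
\end{proof}

The next lemma is a form of \cite[Lemma~7.5(1)]{Kan22} that needs no noetherian generator.

\begin{Lemma}\label{MinimalEmbedding}
Suppose that $\cG$ has enough monoform objects. Let $H_1,\dots,H_n$ be monoform objects representing minimal atoms, and put $B:=\bigoplus_iH_i$. If $N$ has finite uniform dimension and is cogenerated by $B$, then $N$ embeds in $B^{\oplus m}$ for some finite $m$.
\end{Lemma}

\begin{proof}
Let $M\subset N$ be monoform. If $\overline{H_i}\neq\overline M$, then $\overline M\not\leq\overline{H_i}$ by minimality, so $M$ has a nonzero subobject whose atom support omits $\overline{H_i}$. Intersecting these, we get a nonzero $L\subset M$ such that $\overline{H_i}\in\ASupp L$ only if $\overline{H_i}=\overline L$. Some morphism $f\colon N\to H_i$ is nonzero on $L$. Then $\overline{H_i}\in\ASupp L$, so $f$ is injective on $L$ by Lemma~\ref{Monoform}(1). Now apply Lemma~\ref{FiniteEmbedding}.
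\end{proof}

\section{Atomic and molecular properties}

In \cite{Kan22}, reducedness is defined through the reduced part of $\cG$, and irreducibility by counting minimal elements. Without a noetherian generator, the atomically reduced part need not exist \cite[Example~3.13]{Kan22}. We therefore state the properties directly.

\begin{Definition}\label{Properties}\leavevmode
\begin{enumerate}
\item $\cG$ is \emph{atomically reduced} if $\cG$ is the only weakly closed subcategory $\cW$ with $\ASupp\cW=\ASpec\cG$.
\item $\cG$ is \emph{atomically irreducible} if $\ASpec\cG$ has a smallest element.
\item $\cG$ is \emph{molecularly reduced} if $\cG$ is the only closed subcategory containing all prime objects.
\item $\cG$ is \emph{molecularly irreducible} if $\cl{H}$ is dense for some prime object $H$.
\end{enumerate}
In either sense, $\cG$ is \emph{integral} if it is reduced and irreducible.
\end{Definition}

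\begin{Proposition}\label{Compare}\leavevmode
\begin{enumerate}
\item If $\cG$ is molecularly irreducible, then $\MSpec\cG$ has a smallest element. The converse holds if every nonzero object has a prime subobject.
\item $\cG$ is molecularly integral if and only if $\cG=\cl{H}$ for some prime object $H$.
\item If $\cG$ has a noetherian generator, then Definition~\ref{Properties} agrees with \cite[Definitions~3.7 and~6.6]{Kan22}.
\end{enumerate}
\end{Proposition}

\begin{proof}
A dense closed subcategory contains a nonzero subobject of each prime object, and hence contains all prime objects. This proves (2) and the first half of (1). If $\widetilde H$ is the smallest molecule, then $\cl{H}$ contains all prime objects, which gives the second half.

For (3), Kanda calls $\cG$ reduced if it equals the smallest weakly closed subcategory with full atom support, respectively the smallest closed subcategory containing all prime objects \cite[Theorem~3.6 and Proposition~6.2]{Kan22}. These are our conditions. He calls $\cG$ irreducible if it has exactly one minimal atom, respectively molecule. Every atom or molecule lies above a minimal one, and every nonzero object has a prime subobject \cite[Theorem~3.2, Propositions~6.1 and~4.2(2)]{Kan22}. So the claim follows from (1).
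\end{proof}

The following example shows why density is required in Definition~\ref{Properties}(4).

\begin{Example}\label{Graded}
Let $k$ be a field, and grade $R=k[x,y,z]/(xz,yz)$ by $\deg x=\deg z=1$ and $\deg y=-1$. The category $\cG$ of $\bbZ$-graded $R$-modules is locally noetherian, and its products are computed degreewise, so they are exact. Let $\cC$ and $\cC'$ be the closed subcategories of modules annihilated by $z$ and by $(x,y)$, respectively. Then $\cG=\cC'*\cC$. The module $k[z]$ shows that $\cC$ is not dense, and $k[x,y]$ shows that $\cC'$ is not dense. Thus $\ASpec\cG$ is a union of two proper upward-closed subsets, and has no smallest element.

Let $H$ be a prime object, and suppose that $Hz\neq0$. Take a nonzero $h\in Hz$, homogeneous of degree $d$. It is annihilated by $x$ and $y$. If $hz=0$, then $H\in\cl{hR}\subset\cC$, a contradiction. If $hz\neq0$, then $H\in\cl{hzR}$ is concentrated in degrees greater than $d$, again a contradiction. So all prime objects lie in $\cC$. Multiplication by powers of $x$ or $y$ embeds each degree shift of $k[x,y]$ in every other, so $\cl{L}=\cC$ for every nonzero graded submodule $L\subset k[x,y]$. Hence $k[x,y]$ is prime and represents the smallest molecule.
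\end{Example}

\section{Reducedness and integrality}

In this section, $\cG$ has exact direct products.

\subsection{Liftable morphisms}

\begin{Definition}
A morphism $h\colon N\to X$ is \emph{liftable} if it factors through every epimorphism onto $X$. An object $N$ is \emph{torsionless} if the kernels of the liftable morphisms with source $N$ have zero intersection.
\end{Definition}

A liftable epimorphism is usually called a projective effacement. Part (2) of the next lemma is due to Roos \cite{Roo06}; we include the short proof.

\begin{Lemma}\label{Liftable}\leavevmode
\begin{enumerate}
\item A composite of morphisms is liftable if one of its factors is.
\item Every object $X$ admits a liftable epimorphism $P\to X$.
\item If $h\colon N\to X$ is liftable and $q\colon Y\to X$ is an epimorphism, then $h=qh'$ for a liftable $h'$.
\item If $\cU$ is a generating set, then every object $X$ is the sum of the images of the liftable morphisms $U\to X$ with $U\in\cU$.
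\item Let $K$ be the intersection of the kernels of the liftable morphisms with source $N$. Then $N^\flat:=N/K$ is torsionless. If $\cU$ is a generating set, then so is $\{U^\flat\mid U\in\cU\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) follows from the stability of epimorphisms under pullback.

(2) Let $U$ be a generator, and let $\kappa$ be the cardinality of the set of subobjects of $X$. Given an epimorphism $q\colon Y\to X$, the images of the composites $U\to Y\to X$ have sum $X$. Choosing one morphism $U\to Y$ for each subobject that arises in this way, we obtain $U^{\oplus\kappa}\to Y$ whose composite with $q$ is an epimorphism. So it suffices to find an epimorphism $P\to X$ that factors through each member of the set $\{q_i\}$ of all epimorphisms $U^{\oplus\kappa}\to X$. Since products are exact, $\prod_iq_i$ is an epimorphism. Its pullback along the diagonal $X\to\prod_iX$ has the required property.

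(3) Take a liftable epimorphism $p\colon P\to Y$. Then $h=qpg$ for some $g$, and $h':=pg$ is liftable by (1).

(4) Compose the morphisms $U\to P$ with a liftable epimorphism $P\to X$.

(5) A liftable $h\colon N\to X$ induces $h^\flat\colon N^\flat\to X$. In the situation of (3), $h'$ also vanishes on $K$, so $h^\flat$ factors through $q$. Thus $h^\flat$ is liftable, and the kernels of the $h^\flat$ have zero intersection. The last assertion follows from (4).
\end{proof}

For $L\subset N$, define
\[
\cC(N,L):=\{X\in\cG\mid\text{every liftable morphism $N\to X$ vanishes on $L$}\}.
\]
When $N$ is a ring and $L$ is a right ideal, these are the modules annihilated by $L$.

\begin{Lemma}\label{Annihilator}\leavevmode
\begin{enumerate}
\item $\cC(N,L)$ is a closed subcategory, and $\cG=\wcl{L}*\cC(N,L)$.
\item If $\cG$ is semiprime and $L$ is a nonzero subobject of a torsionless object $N$, then there is a liftable $h\colon N\to L$ with $h(L)\neq0$.
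\item If $\cG$ is prime and $L\subset N$, $L'\subset N'$ are nonzero subobjects of torsionless objects, then there is a liftable $h\colon N\to L'$ with $h(L)\neq0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Lemma~\ref{Liftable}(1) shows that $\cC(N,L)$ is stable under subobjects and products, hence under direct sums. Lemma~\ref{Liftable}(3) shows that it is stable under quotients. Given $X$, let $X'$ be the sum of the subobjects $h(L)$ over all liftable $h\colon N\to X$. Then $X'\in\wcl{L}$. Every liftable $N\to X/X'$ lifts to a liftable $N\to X$, and therefore vanishes on $L$. So $X/X'\in\cC(N,L)$.

(3) If there is no such $h$, then $L'\in\cC(N,L)$, and by (1),
\[
\cG=\wcl{L'}*\cC(N',L')\subset\cC(N,L)*\cC(N',L').
\]
Both factors on the right differ from $\cG$, because $N$ and $N'$ are torsionless and $L,L'\neq0$. This contradicts primeness. The same argument with $(N',L')=(N,L)$ proves (2).
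\end{proof}

\subsection{Compressible generators}

\begin{Proposition}\label{Goldie}
Suppose that $\cG$ is semiprime and has enough monoform objects.
\begin{enumerate}
\item Every monoform subobject of a torsionless object is compressible.
\item If $N$ has finite uniform dimension, then $N^\flat$ embeds in a finite direct sum of monoform subobjects of $N^\flat$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Let $H$ be a monoform subobject of a torsionless object $T$, and let $0\neq L\subset H$. Lemma~\ref{Annihilator}(2) gives a liftable $h\colon T\to L$ with $h(L)\neq0$. Its restriction $H\to L$ is a monomorphism by Lemma~\ref{Monoform}(1).

(2) Taking $L=H$ in the proof of (1), we see that each monoform $H\subset N^\flat$ admits a liftable morphism $N^\flat\to H$ that is injective on $H$. By Lemma~\ref{FiniteEmbedding}, it remains to show that $N^\flat$ has finite uniform dimension. Let $\pi\colon N\to N^\flat$ be the projection, and let $\bigoplus_iH_i\subset N^\flat$ be a direct sum of monoform subobjects. For each $i$, we have just found a liftable monomorphism $H_i\to H_i$. Lift it along the epimorphism $\pi^{-1}(H_i)\to H_i$. The lifts define a morphism $\bigoplus_iH_i\to N$ whose composite with $\pi$ is a monomorphism. So $\bigoplus_iH_i$ embeds in $N$, and the sum is finite.
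\end{proof}

We write \textup{(U)} for the condition that $\cG$ has a generating set of objects of finite uniform dimension.

\begin{Theorem}\label{Reduced}
Suppose that $\cG$ has exact direct products and enough monoform objects. The following are equivalent:
\begin{enumerate}
\item $\cG$ is atomically reduced.
\item $\cG$ is molecularly reduced and satisfies \textup{(U)}.
\item $\cG$ is semiprime and satisfies \textup{(U)}.
\item $\cG=\wcl{\cY}$ for a class $\cY$ of compressible monoform objects.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1)$\Rightarrow$(3): A closed subcategory $\cC$ with $\cC*\cC=\cG$ has full atom support, so it is $\cG$. The weakly closed subcategory generated by all monoform objects also has full atom support. Hence a generator of $\cG$ is a quotient of a subobject $K$ of a direct sum of monoform objects. The intersections of $K$ with the finite subsums have finite uniform dimension, and their union is $K$. So they form a generating set.

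(3)$\Rightarrow$(4): Let $\cY$ be the class of monoform subobjects of torsionless objects. Apply Proposition~\ref{Goldie} and Lemma~\ref{Liftable}(5) to a generating set as in (U).

(4)$\Rightarrow$(1): By Lemma~\ref{Monoform}(3), a weakly closed subcategory with full atom support contains $\cY$.

(4)$\Rightarrow$(2): The objects of $\cY$ are prime, so $\cG$ is molecularly reduced. Condition (U) follows from (4)$\Rightarrow$(1)$\Rightarrow$(3).

(2)$\Rightarrow$(3): A closed subcategory $\cC$ with $\cC*\cC=\cG$ is dense, so it contains all prime objects.
\end{proof}

\begin{Theorem}\label{Integral}
Suppose that $\cG$ has exact direct products and enough monoform objects. The following are equivalent:
\begin{enumerate}
\item $\cG$ is atomically integral.
\item $\cG$ is molecularly integral and satisfies \textup{(U)}.
\item $\cG$ is prime and satisfies \textup{(U)}.
\item $\cG=\wcl{H}$ for a compressible monoform object $H$.
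\end{enumerate}
\end{Theorem}

\begin{proof}
(1)$\Rightarrow$(4): By Theorem~\ref{Reduced}, the smallest atom lies in $\ASupp H$ for some compressible monoform $H$. Then $\wcl{H}$ has full atom support, so it is $\cG$.

(4)$\Rightarrow$(1),(2): Theorem~\ref{Reduced} gives both kinds of reducedness and (U). Moreover, $\ASpec\cG=V(\overline H)$, and $H$ is prime with $\cl{H}=\cG$.

(2)$\Rightarrow$(3): We have $\cG=\cl{H}$ for a prime object $H$, and $\cl{H}$ is prime.

(3)$\Rightarrow$(4): Since $\cG$ is semiprime, the proof of Theorem~\ref{Reduced} gives $\cG=\wcl{\cY}$, where $\cY$ consists of the monoform subobjects of torsionless objects. They are compressible, and $\cY$ is nonempty since $\cG\neq0$. Let $L\subset N$ and $H\subset N'$ be two of them, with $N$ and $N'$ torsionless. Lemma~\ref{Annihilator}(3) gives first $h\colon N\to H$ with $h(L)\neq0$, and then $h'\colon N'\to L$ with $h'(h(L))\neq0$. The restriction of $h'h$ to $L$ is a nonzero endomorphism of $L$, hence a monomorphism. Thus every $L\in\cY$ embeds in $H$, and $\cG=\wcl{H}$.
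\end{proof}

Condition (U) is not automatic.

\begin{Example}
Let $E$ be an infinite-dimensional vector space over a field $k$. Let $F$ be the set of its endomorphisms of finite rank, acting on the right, and put $\Lambda:=k\cdot1+F$. The module $F$ is a direct sum of copies of the simple module $E$, and $\Lambda/F=k$. So every nonzero $\Lambda$-module contains $E$ or $k$, and there are exactly two atoms, which are incomparable. The semisimple modules form a proper dense weakly closed subcategory. Thus $\Mod\Lambda$ is neither atomically reduced nor atomically irreducible. It is molecularly integral, because $E$ is simple and faithful.
\end{Example}

\section{Atom-molecule correspondence}

To treat irreducibility, we have to produce prime objects. A monoform object need not contain one, as $k[z]$ in Example~\ref{Graded} shows.

\begin{Lemma}\label{PrimeSub}
Suppose that $\cG$ has exact direct products and locally has Krull dimension. Let $H$ be monoform, and assume that there is an object $X\neq0$ lying in $\cl{L}$ for all nonzero $L\subset H$. If $\cG$ is locally noetherian, or if $\overline H$ is minimal, then $H$ has a prime subobject.
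\end{Lemma}

\begin{proof}
By Lemma~\ref{Liftable}(4), there is a nonzero liftable morphism $N\to X$ such that $N$ has Krull dimension. In the locally noetherian case, we take $N$ noetherian. The closed subcategory $\cC(N,N)$ does not contain $X$, so it contains no nonzero $L\subset H$. In particular, $\Hom(N,L)\neq0$ for all such $L$. Let $K_L\subset N$ be the intersection of the kernels of all morphisms $N\to L$. Then $N/K_L$ is cogenerated by $L$, and $K_L$ increases as $L$ decreases.

We claim that there is a nonzero $L_0\subset H$ such that $K_L=K_{L_0}$ for all nonzero $L\subset L_0$. If $N$ is noetherian, choose $K_{L_0}$ maximal. Suppose instead that $\alpha=\overline H$ is minimal. By Lemma~\ref{MinimalEmbedding}, each $N/K_L$ embeds in a finite direct sum of copies of $H$. Let $\cX$ be the localizing subcategory of objects whose atom support omits $\alpha$. By Lemma~\ref{Monoform}(1), $H$ becomes simple in $\cG/\cX$. So each $N/K_L$ has finite length in $\cG/\cX$, and we choose $L_0$ minimizing this length. For nonzero $L\subset L_0$, the object $K_L/K_{L_0}$ then lies in $\cX$, and therefore has no nonzero morphism to $H$. It also embeds in a direct sum of copies of $H$, so it is zero. This proves the claim.

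Let $H'$ be the image of a nonzero morphism $N\to L_0$. For every nonzero $L\subset H'$, the object $H'$ is a quotient of $N/K_{L_0}=N/K_L\in\cl{L}$. Hence $H'$ is prime.
\end{proof}

\begin{Theorem}\label{Main}
Suppose that $\cG$ has exact direct products and locally has Krull dimension. Then each of the three atomic properties of $\cG$ is equivalent to its molecular counterpart.
\end{Theorem}

\begin{proof}
The category has enough monoform objects and satisfies (U). So Theorems~\ref{Reduced} and~\ref{Integral} settle reducedness and integrality.

Suppose that $\cP=\cl{H}$ is dense for a prime object $H$. The category $\cP$ is molecularly integral, has exact products, and locally has Krull dimension. By Theorem~\ref{Integral}, $\cP=\wcl{H'}$ for a compressible monoform $H'$. Hence $\ASpec\cG=\ASupp\cP=V(\overline{H'})$.

Conversely, let $\overline H$ be the smallest atom, and let $S$ be a simple object. For every nonzero $L\subset H$, we have $\overline S\in\ASupp L$, so $S\in\cl{L}$ by Lemma~\ref{Monoform}(2). Lemma~\ref{PrimeSub} gives a prime subobject $H'\subset H$. Its atom support contains $V(\overline H)=\ASpec\cG$, so $\cl{H'}$ is dense.
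\end{proof}

Let $\ASpec^\circ\cG$ be the set of atoms represented by a prime monoform object. Two such representatives of an atom share a nonzero subobject, so $\overline H\mapsto\widetilde H$ defines a map
\[
\varphi\colon\ASpec^\circ\cG\to\MSpec\cG.
\]
If every nonzero object has a prime subobject, in particular if there is a noetherian generator, then $\ASpec^\circ\cG=\ASpec\cG$. In that case, the next result gives the conclusions of \cite[Theorem~7.7]{Kan22} unchanged.

\begin{Theorem}\label{Correspondence}
Suppose that $\cG$ is locally noetherian and has exact direct products.
\begin{enumerate}
\item $\ASpec^\circ\cG$ is downward-closed in $\ASpec\cG$.
\item Every prime closed subcategory is $\cl{\rho}$ for a unique molecule $\rho$. The set $\ASupp\cl{\rho}$ has a smallest element $\psi(\rho)$, which lies in $\ASpec^\circ\cG$. We have $\varphi\psi=\id$, and for $\alpha\in\ASpec^\circ\cG$,
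\[
\psi(\rho)\leq\alpha\iff\rho\leq\varphi(\alpha).
\]
\item $\varphi$ and $\psi$ restrict to mutually inverse bijections between $\AMin\cG\cap\ASpec^\circ\cG$ and $\MMin\cG$.
\item The smallest closed subcategory containing all prime objects is also the smallest weakly closed subcategory whose atom support contains $\ASpec^\circ\cG$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Let $\overline H\leq\overline{H'}$ with $H'$ prime and monoform. For every nonzero $L\subset H$, some nonzero subobject of $H'$ lies in $\cl{L}$, and hence $H'\in\cl{L}$. Apply Lemma~\ref{PrimeSub}.

(2) A prime closed subcategory $\cP$ is prime as a Grothendieck category. By Theorem~\ref{Integral}, $\cP=\wcl{H}$ with $H$ compressible and monoform. Thus $\cP=\cl{\rho}$ for $\rho=\widetilde H$, and $\ASupp\cP=V(\overline H)$. So $\psi(\rho)=\overline H$ and $\varphi\psi(\rho)=\rho$. If $H'$ is a prime monoform representative of $\alpha$, then
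\[
\psi(\rho)\leq\alpha\iff\alpha\in\ASupp\cP\iff H'\in\cP\iff\rho\leq\varphi(\alpha).
\]

(3) By (2), both maps preserve the order, and $\psi\varphi(\alpha)\leq\alpha$. If $\alpha\in\ASpec^\circ\cG$ is minimal, then $\psi\varphi(\alpha)=\alpha$. Moreover, $\sigma\leq\varphi(\alpha)$ gives $\psi(\sigma)=\alpha$ and thus $\sigma=\varphi(\alpha)$. So $\varphi(\alpha)$ is minimal. Conversely, let $\rho$ be minimal and $\beta\leq\psi(\rho)$. Then $\beta\in\ASpec^\circ\cG$ by (1), and $\varphi(\beta)\leq\rho$. Hence $\varphi(\beta)=\rho$ and $\psi(\rho)\leq\beta$. So $\psi(\rho)$ is minimal in $\ASpec\cG$.

(4) Let $\cD$ be the former subcategory. Its atom support contains $\ASpec^\circ\cG$. It is molecularly reduced, so by Theorem~\ref{Reduced}, $\cD=\wcl{\cY}$ for a class $\cY$ of compressible monoform objects. Their atoms lie in $\ASpec^\circ\cG$. By Lemma~\ref{Monoform}(3), every weakly closed subcategory whose atom support contains $\ASpec^\circ\cG$ contains $\cY$.
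\end{proof}

Atomic irreducibility also continues to agree with the topological irreducibility of Pappacena \cite{Pap02}, which is the condition in the following proposition; compare \cite[Proposition~3.14]{Kan22}.

\begin{Proposition}
Suppose that $\cG\neq0$ is locally noetherian and has exact direct products. Then $\cG$ is atomically irreducible if and only if $\ASpec\cG$ is not a union of two proper subsets that are atom supports of weakly closed subcategories.
\end{Proposition}

\begin{proof}
The condition is necessary because atom supports are upward-closed. Assume that it holds. Take a simple object $S$ and a nonzero liftable morphism $N\to S$ with $N$ noetherian. Then $\overline S\notin\ASupp\cC(N,N)$. A monoform object outside $\cC(N,N)$ receives a nonzero morphism from $N$, so
\[
\ASpec\cG=\ASupp\cC(N,N)\cup\ASupp N.
\]
Hence $N$ has full atom support. Passing to a quotient, we may assume that no proper quotient of $N$ has full atom support. By the condition, every nonzero subobject of $N$ then has full atom support. So any monoform subobject of $N$ represents the smallest atom.
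\end{proof}

\section{Categories with non-exact direct products}

\subsection{A counterexample}

Let $\cG$ be the category of triples $(E,M,f)$, where $E$ is a $\bbQ$-vector space, $M$ is an abelian group, and $f\colon E\to M\otimes\bbQ$ is linear. A morphism is a pair of homomorphisms compatible with the maps $f$. Since $-\otimes\bbQ$ is exact and preserves colimits, kernels and colimits are computed componentwise. So $\cG$ is a cocomplete abelian category with exact filtered colimits.

\begin{Theorem}\label{Counterexample}
This category is a hereditary Grothendieck category with a noetherian generator. It is molecularly integral, it has exactly two minimal atoms, and it is not atomically reduced.
\end{Theorem}

\begin{proof}
Put
\[
A:=(0,\bbZ,0),\qquad B:=(\bbQ,\bbZ,\id),\qquad S:=(\bbQ,0,0).
\]
These objects are noetherian because their components are. Let $(E,M,f)$ be any object. Each element of $M$ is in the image of a morphism from $A$. For $v\in E$, choose $n\geq1$ and $m\in M$ with $f(nv)=m\otimes1$. The pair $(nv,m)$ defines a morphism from $B$ whose image contains $v$. Hence $A\oplus B$ is a generator.

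Consider the objects $(E',D,f')$ with $D$ divisible and $f'$ surjective. Such an object is isomorphic to $(\Ker f',0,0)\oplus(D\otimes\bbQ,D,\id)$. The two summands represent the exact functors sending $(E,M,f)$ to $\Hom_\bbQ(E,\Ker f')$ and to $\Hom_\bbZ(M,D)$, so they are injective. This class of objects is stable under quotients. Every $(E,M,f)$ embeds in a member of it, namely $(E,0,0)\oplus(D\otimes\bbQ,D,\id)$ with $D\supset M$ divisible. So $\cG$ is hereditary.

The nonzero subobjects of $A$ are isomorphic to $A$, so $A$ is prime. For $n\geq1$, the object $A_n:=(0,\bbZ/n\bbZ,0)$ is a quotient of $A$. Since $(\bbZ/n\bbZ)\otimes\bbQ=0$, reduction modulo $n$ also defines a morphism $B\to A_n$. Let $(E',M',f')$ be the kernel of the resulting morphism $B\to\prod_nA_n$. Then $M'\subset\bigcap_nn\bbZ=0$. As $f'$ is a restriction of the identity of $\bbQ$ and takes values in $M'\otimes\bbQ=0$, we also have $E'=0$. Thus $B\in\cl{A}$, and $\cl{A}=\cG$. So $\cG$ is molecularly integral.

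The object $A$ is compressible and monoform, and $S$ is simple. The subcategories $\wcl{A}$ and $\wcl{S}$ consist of the triples with $E=0$ and with $M=0$, respectively. The exact sequences
\[
0\to(0,M,0)\to(E,M,f)\to(E,0,0)\to0
\]
show that $\ASpec\cG$ is the disjoint union of $V(\overline A)$ and $V(\overline S)$. So there are exactly two minimal atoms. Finally, the triples with $f=0$ form a weakly closed subcategory. It contains $A$ and $S$, and hence has full atom support, but it does not contain $B$.
\end{proof}

\subsection{Quasi-closed subcategories}

We return to an arbitrary Grothendieck category $\cG$. In the counterexample, $\wcl{A}$ ought to be an irreducible component, but it is not closed. We now enlarge the class of closed subcategories so that it includes such components.

\begin{Definition}
For a subfunctor $r$ of the identity functor of $\cG$, let $\cZ(r)$ consist of the objects $X$ that admit an epimorphism $K\to X$ vanishing on $rK$. A subcategory is \emph{quasi-closed} if it is of the form $\cZ(r)$.
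\end{Definition}

\begin{Proposition}\label{QuasiClosed}
Closed subcategories are quasi-closed, and quasi-closed subcategories are weakly closed. If $\cG$ has exact direct products, then quasi-closed subcategories are closed.
\end{Proposition}

\begin{proof}
If $\cC$ is closed, each $K$ has a smallest subobject $rK$ with $K/rK\in\cC$. This defines a subfunctor with $\cZ(r)=\cC$.

Now let $r$ be arbitrary. Clearly $\cZ(r)$ is stable under quotients. If an epimorphism $q\colon K\to X$ vanishes on $rK$ and $X'\subset X$, then $q^{-1}(X')\to X'$ vanishes on $r(q^{-1}(X'))\subset rK$. So $\cZ(r)$ is stable under subobjects. Let $q_i\colon K_i\to X_i$ be epimorphisms vanishing on $rK_i$. The $i$th projection maps both $r(\bigoplus_jK_j)$ and $r(\prod_jK_j)$ into $rK_i$. Hence $\bigoplus_jq_j$ and $\prod_jq_j$ vanish on these subobjects. The first morphism is an epimorphism, and so is the second if products are exact.
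\end{proof}

\begin{Definition}
Let $\qcl{M}$ be the intersection of the quasi-closed subcategories containing $M$. A nonzero object $H$ is \emph{quasi-prime} if $H\in\qcl{L}$ for all nonzero $L\subset H$. A \emph{quasi-molecule} is a class of quasi-prime objects $H$ with the same $\qcl{H}$, and quasi-molecules are ordered by reverse inclusion of these subcategories. The \emph{quasi-molecular} properties are obtained from Definition~\ref{Properties} by replacing ``closed'', ``prime'', and $\cl{H}$ with ``quasi-closed'', ``quasi-prime'', and $\qcl{H}$.
\end{Definition}

We have $\wcl{M}\subset\qcl{M}\subset\cl{M}$. When products are exact, Proposition~\ref{QuasiClosed} shows that all these notions are the usual ones.

\begin{Lemma}\label{MinimalQuasi}
Suppose that $\cG$ locally has Krull dimension. If $B$ is a finite direct sum of monoform objects representing minimal atoms, then $\wcl{B}$ is quasi-closed.
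\end{Lemma}

\begin{proof}
Let $rK$ be the intersection of the kernels of all morphisms $K\to B$. This is a subfunctor with $rB=0$, so $\wcl{B}\subset\cZ(r)$. Each $K/rK$ is cogenerated by $B$ and is a sum of subobjects of finite uniform dimension. These lie in $\wcl{B}$ by Lemma~\ref{MinimalEmbedding}. Hence $\cZ(r)\subset\wcl{B}$.
\end{proof}

\begin{Theorem}\label{Quasi}
Suppose that $\cG$ has a noetherian generator, or that $\cG=\QCoh X$ for a noetherian scheme $X$.
\begin{enumerate}
\item Every minimal atom has a quasi-prime monoform representative. Taking its class gives a bijection from $\AMin\cG$ to the set of minimal quasi-molecules.
\item There is a smallest weakly closed subcategory with full atom support, and it is the smallest quasi-closed subcategory containing all quasi-prime objects.
\item Each atomic property of $\cG$ is equivalent to its quasi-molecular counterpart.
\end{enumerate}
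For $\QCoh X$, the quasi-molecules and the quasi-molecular properties are the molecules and the molecular properties.
\end{Theorem}

\begin{proof}
In both cases, $\cG$ is locally noetherian and has finitely many minimal atoms. Every atom lies above one of them, and they are represented by strongly prime monoform objects $H_1,\dots,H_n$. For a noetherian generator, this is \cite[Theorem~3.2]{Kan22}, which even gives compressible objects. For $\QCoh X$, the atoms are the points of $X$, ordered by specialization, and we take the structure sheaves of the reduced irreducible components. They are prime and monoform \cite[Theorem~9.1, Lemma~9.6, and Proposition~9.8]{Kan22}. They are strongly prime because $\wcl{M}=\cl{M}$ for every coherent sheaf $M$ \cite[Proposition~9.2(1)]{Kan22}.

(1) Each $H_i$ is quasi-prime, and $\qcl{H_i}=\wcl{H_i}$ by Lemma~\ref{MinimalQuasi}. Denote this subcategory by $\cW_i$. Its atom support is $V(\overline{H_i})$, so $\cW_i\subset\cW_j$ only if $i=j$. Let $H$ be any quasi-prime object. It has a monoform subobject, whose atom lies in some $\ASupp\cW_i$. So $H$ has a nonzero subobject $L\in\cW_i$, and $\qcl{H}=\qcl{L}\subset\cW_i$. Thus $H_1,\dots,H_n$ represent the minimal quasi-molecules, without repetition. Two quasi-prime monoform representatives of an atom share a nonzero subobject, so the bijection is independent of choices.

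(2) The subcategory $\cW:=\wcl{H_1\oplus\dots\oplus H_n}$ has full atom support, and it is the smallest such weakly closed subcategory by Lemma~\ref{Monoform}(3). It is quasi-closed by Lemma~\ref{MinimalQuasi}, and it contains all quasi-prime objects by the proof of (1). Any quasi-closed subcategory containing all quasi-prime objects contains the $H_i$, and hence $\cW$.

(3) Both kinds of reducedness mean that $\cW=\cG$. Quasi-molecular irreducibility means that some $\cW_i$ is dense, that is, $\ASpec\cG=V(\overline{H_i})$ for some $i$. This is atomic irreducibility.

Finally, let $\cG=\QCoh X$. Then $\qcl{L}=\cl{L}$ for coherent $L$, and every nonzero object has a nonzero coherent subobject. So an object $H$ is quasi-prime if and only if it is prime, and in that case $\qcl{H}=\cl{H}$. The subcategory $\cW$ is closed, since $\bigoplus_iH_i$ is coherent. The last assertion follows.
\end{proof}

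Our last example shows that local noetherianity alone does not suffice, for either kind of molecule.

\begin{Example}\label{Weyl}
Let $\Lambda$ be the Weyl algebra on generators $x_i,y_i$ $(i\geq1)$ over a field $k$ of characteristic zero. Write $\Lambda=\Lambda_n\otimes_k\Lambda_n'$, where the factors are generated by the variables with $i\leq n$ and with $i>n$. The $\Lambda_n'$-module $S_n:=\Lambda_n'/\sum_{i>n}x_i\Lambda_n'$ is simple with endomorphism ring $k$. Hence $-\otimes_kS_n$ identifies $\Mod\Lambda_n$ with a weakly closed subcategory $\cG_n$ of $\Mod\Lambda$, which has the noetherian generator
\[
P_n:=\Lambda_n\otimes_kS_n=\Lambda\Big/\sum_{i>n}x_i\Lambda.
\]
There are epimorphisms $P_{n+1}\to P_n$, so $\cG_n\subset\cG_{n+1}$. Let $\cG:=\wcl{\bigcup_n\cG_n}\subset\Mod\Lambda$. It is locally noetherian, with generating set $\{P_n\}$.

The element $x_{n+1}$ acts locally nilpotently on the objects of $\cG_n$, and injectively on $P_{n+1}$. So no $\cG_n$ is dense in $\cG$. Thus $\ASpec\cG$ is the union of the proper upward-closed subsets $\ASupp\cG_n$, and $\cG$ is not atomically irreducible.

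Let $r$ be a subfunctor of the identity of $\cG$. The subobject $rP_n$ is stable under $\End(P_n)=\Lambda_n$, so it corresponds to a two-sided ideal of the simple ring $\Lambda_n$. Hence it is $0$ or $P_n$. If $rP_n=P_n$ for all $n$, then $r$ is the identity and $\cZ(r)=0$. If $rP_n=0$ for some $n$, then for $m\geq n$, the subobject $rP_m$ lies in the kernel of $P_m\to P_n$ and is therefore zero. In that case $\cZ(r)=\cG$. So $0$ and $\cG$ are the only quasi-closed subcategories, and $\cG$ is both molecularly and quasi-molecularly integral.
\end{Example}

\end{document}
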